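\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FOPZ}{\mathsf{FOP}_{\mathbb{Z}}}
\newcommand{\tOh}{\tilde{O}}

\title{Completeness of $3$-SUM without Counting:\\
A Short Proof for Sentences with Three Linear Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gokaj and K\"unnemann (ITCS 2025) introduced the class $\FOPZ$ of linear arithmetic
sentences whose quantifiers range over finite input sets. They proved that
\begin{enumerate}
\item $k$-SUM is complete for the sentences with $k$ existential quantifiers, and
\item $3$-SUM is complete for the sentences built from at most three linear
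inequalities, whatever their quantifiers.
\end{enumerate}
Their proof of the second theorem rests on the equivalence of $3$-SUM with its counting
version and on a disjoint decomposition of a union of cubes. We give a short
deterministic proof that needs neither. An innermost universal quantifier says that a
point avoids $O(n)$ orthants in $\Z^3$. Three nested loops over dyadic intervals cover all
such points by $O(n\log^3 n)$ boxes, which may overlap, and so the quantifier can be
replaced by an existential one. We also prove the first theorem and the completeness of a
pair of geometric problems for all of $\FOPZ$. Range trees are the only tool that these
proofs take for granted.
\end{abstract}

\section{Introduction}

Suppose that we have a subquadratic algorithm for $3$-SUM. Which other problems does it
solve? For thirty years, most reductions went the other way, from $3$-SUM to problems that
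were thereby shown to be hard~\cite{GO95}. Gokaj and K\"unnemann~\cite{GK25} gave a broad
answer by identifying logically defined classes of problems that reduce \emph{to} $3$-SUM
and $k$-SUM. Since Alman and Vassilevska Williams~\cite{AV26} have now solved $3$-SUM in
truly subquadratic time, these reductions have become algorithms.

The deepest result of~\cite{GK25}, which we call the \emph{main theorem}, handles
arbitrary quantifiers over three linear inequalities. Although it speaks only about
decision problems, its proof passes through several counting problems. This suggests a
question:
\begin{center}
\em Is there a direct and elementary reduction from these sentences to $3$-SUM?
\end{center}
We give one, and we prove every step of it.

\subsection{Our approach}

We work in the setting of~\cite{GK25}. Fix a formula
\[
\phi \;=\; Q_1a_1\in A_1\ \dots\ Q_ka_k\in A_k:\ \psi,
\qquad Q_j\in\{\exists,\forall\},
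\]
where $\psi$ is a Boolean combination of linear inequalities with integer coefficients in
the coordinates of $a_1,\dots,a_k$ and in some free variables. The problem $\FOPZ(\phi)$
is to decide $\phi$, given sets $A_j\subseteq\Z^{d_j}$ of size at most $n$ and integer
values for the free variables. The class $\FOPZ^k$ contains these problems for all $\phi$
with $k$ quantifiers, and $\FOPZ(Q_1\dots Q_k)$ contains those with the indicated prefix.
The \emph{inequality dimension} of $\phi$, or of $\psi$, is the least $s$ such that $\psi$
is equivalent to a Boolean function of $s$ linear inequalities. The $k$-SUM problem asks
whether $a_1+\dots+a_k=0$ has a solution with $a_j\in A_j\subseteq\Z$.

As in~\cite{GK25}, all input numbers have absolute value $n^{O(1)}$, and a time bound for
$k$-SUM refers to all such inputs. We use the word RAM, and $\tOh$ hides polylogarithmic
factors. All our reductions are deterministic. If the algorithm they call is randomized,
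we repeat each call $O(\log n)$ times and take the majority answer.

Our approach is to remove the innermost quantifier alternation before $3$-SUM enters the
picture. We do so by covering the \emph{complement} of the region that is decomposed
in~\cite{GK25}.

\subsection{Our Contributions}

The three theorems below are Theorems~1, 5 and~4 of~\cite{GK25}. Our contribution is the
proof of the second.

\subsubsection{Existential sentences reduce to $k$-SUM}

\begin{restatable}{theorem}{thmexist}\label{thm:exist}
Let $k\ge3$. If $k$-SUM can be solved in time $T(n)$, then every problem in
$\FOPZ(\exists^k)$ can be solved in time $O(T(n)\log^c n)$, for a constant $c$ depending on
the problem.
\end{restatable}

Here we follow the route of~\cite{GK25}, which combines tricks from~\cite{VW13}
and~\cite{ALW14}. Because we never count, we need not make witnesses unique, and the
argument takes two paragraphs.

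\subsubsection{Three inequalities reduce to $3$-SUM under any quantifiers}

\begin{restatable}[Main theorem]{theorem}{thmmain}\label{thm:main}
$3$-SUM can be solved in randomized time $O(n^{2-\epsilon})$ for some $\epsilon>0$ if and
only if every problem in $\FOPZ^k$ with $k\ge3$ and inequality dimension at most $3$ can be
solved in randomized time $O(n^{k-1-\delta})$ for some $\delta>0$.

More precisely, time $O(n^{2-\epsilon})$ for $3$-SUM, with $0<\epsilon\le1$, gives time
$\tOh(n^{k-1-\epsilon/2})$ for each of these problems. Both statements also hold for
deterministic algorithms.
\end{restatable}

The proof in~\cite{GK25} needs a reduction to $3$-SUM from each existential sentence and
from the version that asks about every element separately. So does ours
(Sections~\ref{sec:exist} and~\ref{sec:allints}). In addition, it needs
\begin{enumerate}
\item a reduction from counting the witnesses of a formula to counting $3$-SUM solutions
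in multisets;
\item a heavy-light argument to pass from multisets to sets;
\item the theorem of Chan, Vassilevska Williams and Xu~\cite{CVX23} that counting $3$-SUM
solutions, in total and per element, is subquadratically equivalent to detecting one;
\item the decomposition of a union of congruent cubes by Chew, Dor, Efrat and
Kedem~\cite{CDEK99}, extended so that the boxes do not even share boundary points.
\end{enumerate}
We replace all four by one covering lemma (Lemma~\ref{lem:cover}), proved from scratch.

\subsubsection{Two geometric problems capture the whole class}

Given $A,B,C\subseteq\Z^d$ of size at most $n$, \emph{Pareto Sum Verification} asks whether
$\forall a\in A\,\forall b\in B\,\exists c\in C: a+b\le c$, coordinatewise. Given also
$\gamma\in\mathbb N$, \emph{Hausdorff Distance under $n$ Translations} asks whether
$\exists a\in A\,\forall b\in B\,\exists c\in C:\|b-(c+a)\|_\infty\le\gamma$.

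\begin{restatable}{theorem}{thmpair}\label{thm:pair}
Pareto Sum Verification and Hausdorff Distance under $n$ Translations can both be solved in
time $O(n^{2-\epsilon(d)})$, with $\epsilon(d)>0$ for every $d$, if and only if every problem
in $\FOPZ^k$ with $k\ge3$ can be solved in time $O(n^{k-1-\delta})$ for some $\delta>0$.
\end{restatable}

We use the normal form of~\cite{GK25} for this theorem. Taking a complement removes the
detour through Convolution-$3$-SUM that is made there.

\paragraph*{Further Applications}
Our reduction also shows that only $k=3$ needs a $3$-SUM algorithm. For $k\ge4$, sentences
of inequality dimension at most $3$ can be decided directly in time $\tOh(n^{k-2})$; see
Section~\ref{sec:app}.

\subsection{Further Related Work}

Fine-grained completeness for logical classes was established for first-order properties
by Gao, Impagliazzo, Kolokolova and Williams~\cite{GIKW19}. The only earlier proof of
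Theorem~\ref{thm:main} that we know is the one in~\cite{GK25}, and we take from it the
interpretation of three inequalities as orthants. Fischer, Jin and Xu~\cite{FJX25}
derandomized the equivalence of $3$-SUM and its counting version; we use neither form of
it. The closest later work is by Angrick, Buchin, Gokaj and K\"unnemann~\cite{ABGK26}, who
reduce the discrete Hausdorff distance under translation in dimension at most $3$ to
All-Ints $3$-SUM. For recent work on Pareto sums, see~\cite{GMT26}. We claim no priority
for consequences concerning these individual problems.

The \emph{existence} of a small cover is known. A union of orthants in three dimensions has
linear complexity~\cite{BSTY98}, and its complement can be cut into linearly many boxes;
see Chan's account~\cite{Chan23} of the algorithm in~\cite{CDEK99}. We give up disjointness
and three logarithmic factors in exchange for an argument that never constructs the union.
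It uses the familiar dyadic decomposition behind segment trees~\cite{BCKO08}.

\section{Technical Overview}

\paragraph*{Covering the complement}
After fixing the outer variables and possibly negating, the hard case is
\[
Q\,a\in A\ \ \exists b\in B\ \ \forall c\in C:\ \psi(a,b,c).
\]
The three inequalities compare a point $u(a)+v(b)\in\Z^3$ with a point $w(c)$. Hence
$\forall c:\psi$ says that $u(a)+v(b)$ avoids $O(n)$ orthants. In~\cite{GK25} the union of
the orthants is cut into boxes, and one counts the pairs $(a,b)$ that land in a box to learn
whether some pair does not. This is why the boxes must be disjoint. If we cover the
complement instead, we only ask whether some pair lands in some box. That question is
existential, and overlaps do no harm.

\paragraph*{Why few boxes suffice}
Take an uncovered point $(x,y,z)$ and grow a dyadic rectangle $J\times K$ around it, keeping
$x$ fixed, until one orthant stops $J$ and another stops $K$. There are quadratically many
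pairs of orthants, but we need to name only one of the two. Each orthant's range in the
first coordinate has a maximal dyadic interval around $x$, and these two intervals are
nested. The orthant with the smaller interval determines $J$ and $K$ up to $O(\log^3n)$
choices. We then extend the rectangle along the first axis as far as possible.

\paragraph*{Range queries}
We use one standard fact. For fixed $d$, a range tree on $N$ weighted points in $\Z^d$ can be
built in time $\tOh(N)$. Given an axis-parallel box, it returns in polylogarithmic time the
largest weight of a point in the box, or reports that there is no such
point~\cite{WL85,BCKO08}.

\section{Existential formulas reduce to $k$-SUM}\label{sec:exist}

We first turn an arbitrary formula into a short disjunction of equations.

\begin{lemma}\label{lem:eq}
Fix a quantifier-free formula $\psi(a_1,\dots,a_k)$. Given an input, we can list
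$\log^{O(1)}n$ tuples $(h_1,\dots,h_k)$ of maps $h_j:A_j\to\Z$, with values of size
$n^{O(1)}$ computable in constant time, such that $\psi(a_1,\dots,a_k)$ holds if and only if
$h_1(a_1)+\dots+h_k(a_k)=0$ for one of the tuples.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be integers with $|x_j|<2^L$, and put
$s_\ell=\sum_j\lfloor x_j/2^\ell\rfloor$. We claim that
\begin{equation}\label{eq:bits}
x_1+\dots+x_k\ge0
\quad\Longleftrightarrow\quad
s_\ell\in\{0,\dots,k-1\}\ \text{ for some }\ell\in\{0,\dots,L\}.
\end{equation}
The direction ``$\Leftarrow$'' follows from $s_0\ge2^\ell s_\ell$. For ``$\Rightarrow$'', take
the least $\ell$ with $s_\ell<k$, which exists since $s_L\le0$. If $\ell=0$, then
$s_\ell\ge0$ by assumption. Otherwise $k\le s_{\ell-1}\le2s_\ell+k$, so again $s_\ell\ge0$.

Write $\psi$ in disjunctive normal form and treat each conjunction separately. Over the
integers, and with the free variables substituted, it has the form
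$\bigwedge_{i=1}^m\big(\sum_jf_{ij}(a_j)\ge0\big)$ for affine maps $f_{ij}$ with
$|f_{ij}|<2^L$ on $A_j$, where $L=O(\log n)$. By~\eqref{eq:bits}, it holds if and only if for
some $\ell\in\{0,\dots,L\}^m$ and $w\in\{0,\dots,k-1\}^m$ all the numbers
\[
e_i=\sum_{j=1}^k\big\lfloor f_{ij}(a_j)/2^{\ell_i}\big\rfloor-w_i
\qquad(i=1,\dots,m)
\]
are zero. Since $|e_i|<M:=k(2^L+1)$, they are all zero exactly when $\sum_iM^ie_i=0$.
Grouping the terms of this sum by $j$, with the constants assigned to $j=1$, gives one
tuple $(h_1,\dots,h_k)$ for each pair $(\ell,w)$.
\end{proof}

\thmexist*
\begin{proof}
Solve $k$-SUM on $h_1(A_1),\dots,h_k(A_k)$ for each tuple of Lemma~\ref{lem:eq}, and accept
if some instance has a solution.
\end{proof}

\section{On locating witnesses}\label{sec:allints}

To handle a universal quantifier in front, we need to know which elements take part in a
solution. This is the All-Ints $3$-SUM problem. The reduction below is known: it combines
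the find-and-delete technique of~\cite{VW10} with the deterministic self-reduction
of~\cite{LVWW16}.

\begin{lemma}\label{lem:allints}
If $3$-SUM can be solved in time $O(n^{2-\epsilon})$ with $0<\epsilon\le1$, then for
$A,B,C\subseteq\Z$ of size at most $n$ we can list all $a\in A$ that occur in a solution of
$a+b+c=0$ in time $\tOh(n^{2-\epsilon/2})$.
\end{lemma}

\begin{proof}
Let $s=\lceil\sqrt n\,\rceil$. Sort each set and cut it into at most $s$ blocks of at most $s$
consecutive elements. A solution in $A_i\times B_j\times C_l$ requires
\[
\min A_i+\min B_j+\min C_l\ \le\ 0\ \le\ \max A_i+\max B_j+\max C_l .
\]
If $(i,j,l)$ passes this test, then $(i+t,j+t,l+t)$ violates the left inequality for every
$t\ge1$. So at most $3s^2$ triples pass, one per diagonal, and we find them in time $O(s^3)$.

Process these triples in turn. While $A_i\times B_j\times C_l$ contains a solution, find an
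element of $A_i$ that occurs in one by repeatedly halving $A_i$, output it, and delete it
permanently. We make $O(\log n)$ calls to $3$-SUM per deleted element and one more per
triple. These are $O(n\log n)$ calls, each taking time $O(s^{2-\epsilon})=O(n^{1-\epsilon/2})$.
\end{proof}

\begin{corollary}\label{cor:qee}
Under the same assumption, every problem in $\FOPZ(\exists\exists\exists)$ or
$\FOPZ(\forall\exists\exists)$ can be solved in time $\tOh(n^{2-\epsilon/2})$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:allints} to $h_1(A_1),h_2(A_2),h_3(A_3)$ for each tuple of
Lemma~\ref{lem:eq}. An element $a_1$ satisfies $\exists a_2\exists a_3:\psi$ if and only if
$h_1(a_1)$ is listed for some tuple. Check whether this holds for some, or for all, $a_1$.
\end{proof}

\section{Formulas of inequality dimension at most $3$ reduce to $3$-SUM}\label{sec:main}

A \emph{box} is a product of three intervals of integers. An \emph{orthant} is a product of
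three sets of the form $\{z\in\Z:z\le t\}$ or $\{z\in\Z:z\ge t\}$. Different orthants may
point in different directions.

\begin{lemma}[Covering the complement]\label{lem:cover}
Let $N,U\ge2$. Given at most $N$ orthants, we can compute in time $N\log^{O(1)}(NU)$ a list
of $O(N\log^3U)$ boxes whose union is the set of points of $\{1,\dots,U\}^3$ that lie in none
of the orthants.
\end{lemma}

\begin{proof}
Let $D=\{0,\dots,2^L-1\}$, where $L$ is least with $2^L>U$. The \emph{obstacles} are the
orthants, intersected with $D^3$, and the six slabs of $D^3$ in which a given coordinate is
zero, or is larger than $U$; we discard empty ones. Each obstacle is a product
$X\times Y\times Z$ of prefixes and suffixes of $D$. Call a subset of $D^3$ \emph{free} if it
meets no obstacle. Our task is to cover the free points by free boxes.

The \emph{dyadic} intervals are $D$, its two halves, their halves, and so on. Two of them that
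intersect are nested, and every dyadic $J\ne D$ has a parent $J^+$. The \emph{pieces} of an
interval $S\subseteq D$ are the maximal dyadic intervals inside $S$. They partition $S$, there
are at most $2L$ of them, and they can be listed in time $O(L)$.

\medskip\noindent\emph{The algorithm.}
For intervals $I,J,K\subseteq D$ define, with $X\times Y\times Z$ ranging over the obstacles,
\begin{align*}
Z^*(I,J)&=D\setminus\bigcup\{Z:\ X\supseteq I,\ \ Y\cap J\ne\emptyset\},\\
X^*(J,K)&=D\setminus\bigcup\{X:\ Y\cap J\ne\emptyset,\ \ Z\cap K\ne\emptyset\}.
\end{align*}
Each of these sets is the interval, possibly empty, between the longest prefix and the
longest suffix removed from $D$. The conditions compare endpoints of intervals, so two
range-maximum queries on the endpoints of the obstacles compute it. We run the following
loops, and then run them again with the second and third axes exchanged.
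\begin{quote}
For every obstacle $X\times Y\times Z$,\\
\hspace*{1.5em}for every piece $I$ of $X$,\\
\hspace*{3em}for every piece $J$ of $D\setminus Y$,\\
\hspace*{4.5em}for every piece $K$ of $Z^*(I,J)$: \ output $X^*(J,K)\times J\times K$.
\end{quote}
This gives at most $2(N+6)(2L)^3$ boxes within the claimed time. Each is free by the
definition of $X^*$.

\medskip\noindent\emph{Every free point $(x,y,z)$ is covered.}
Choose dyadic intervals $J\ni y$ and $K\ni z$ such that $\{x\}\times J\times K$ is free and
$|J|\cdot|K|$ is as large as possible. Neither contains $0$, so both have parents. By
maximality,
\begin{itemize}
\item some obstacle $X_1\times Y_1\times Z_1$ meets $\{x\}\times J^+\times K$, and
\item some obstacle $X_2\times Y_2\times Z_2$ meets $\{x\}\times J\times K^+$.
\end{itemize}
The pieces of $X_1$ and of $X_2$ that contain $x$ are nested. Since we run the loops for both
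orders of the last two axes, we may assume that the piece $I$ of $X_1$ is the smaller one or
that they are equal. Thus $x\in I\subseteq X_2$.

The set $Y_1$ meets $J^+$, but it misses $J$ because $\{x\}\times J\times K$ is free. Hence $J$
is a piece of $D\setminus Y_1$. Next, $K\subseteq Z^*(I,J)$, because $x\in I$ and
$\{x\}\times J\times K$ is free. But $K^+\not\subseteq Z^*(I,J)$, because $X_2\supseteq I$,
$Y_2$ meets $J$, and $Z_2$ meets $K^+$. Hence $K$ is a piece of $Z^*(I,J)$. So the loops,
started at the first obstacle, reach $I$, $J$ and $K$. They output $X^*(J,K)\times J\times K$,
which contains $(x,y,z)$.
\end{proof}

In logical terms, the cover changes the last quantifier.

\begin{lemma}[Quantifier change]\label{lem:flip}
Let $\psi(a_1,\dots,a_k)$ have inequality dimension at most $3$. There is a fixed
quantifier-free formula $\chi$ for which the following holds. Given an input, we can compute
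in time $\tOh(n)$ a set $R\subseteq\Z^6$ of $O(n\log^3n)$ vectors with entries of size
$n^{O(1)}$ such that, for all $a_1\in A_1,\dots,a_{k-1}\in A_{k-1}$,
\[
\forall a_k\in A_k:\psi(a_1,\dots,a_k)
\quad\Longleftrightarrow\quad
\exists r\in R:\chi(a_1,\dots,a_{k-1},r).
\]
\end{lemma}

\begin{proof}
With the free variables substituted, $\psi$ is a Boolean function $\psi'$ of three
inequalities $p_i\le w_i(a_k)$, $i=1,2,3$. Here the $w_i$ are affine, and $p\in\Z^3$ is a fixed
linear function of $a_1,\dots,a_{k-1}$. For each $a_k\in A_k$ and each $\sigma\in\{0,1\}^3$
with $\psi'(\sigma)=0$, the points $p$ that give the three inequalities the truth values
$\sigma$ form an orthant. So $\forall a_k:\psi$ holds if and only if $p$ lies in none of these
at most $8n$ orthants.

All points $p$ arising from the input lie in a cube of side $n^{O(1)}$. Apply
Lemma~\ref{lem:cover} to this cube, after a translation. Let $R$ contain the six endpoints of
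each nonempty box, and let $\chi$ be the conjunction of the six inequalities saying that $p$
lies in the box $r$.
\end{proof}

\thmmain*
\begin{proof}
$3$-SUM is itself a problem in $\FOPZ^3$ with two inequalities, which proves the ``if''
direction.

Conversely, let $3$-SUM be solvable in time $O(n^{2-\epsilon})$, where we may assume
$0<\epsilon\le1$. Enumerate the at most $n^{k-3}$ values of the first $k-3$ variables and treat
their coordinates as free variables. It suffices to decide each remaining three-quantifier
sentence in time $\tOh(n^{2-\epsilon/2})$. Negation preserves the inequality dimension, so we
may assume that the middle quantifier is $\exists$. If the last one is $\forall$, replace it by
$\exists$ using Lemma~\ref{lem:flip}. We now have a sentence with prefix
$\exists\exists\exists$ or $\forall\exists\exists$ over sets of size $\tOh(n)$, and
Corollary~\ref{cor:qee} decides it.
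\end{proof}

\section{General quantifier structures}

This section is not needed for the main theorem. It uses the complement only in dimension
one.

\thmpair*
\begin{proof}
Both problems lie in $\FOPZ^3$ for each $d$, which proves the ``if'' direction. For the
converse, enumerate the outer variables as above and negate if necessary. We are left with a
sentence $Q_1a\,Q_2b\,\exists c:\psi$.

Suppose that $Q_2=\forall$. Write $\psi$ as a disjunction of conjunctions of inequalities from
a list $u_i(a)+v_i(b)\le w_i(c)$, $i=1,\dots,d$. For each $c$ and each conjunction, form a vector
$z\in\Z^d$. Its entry $z_i$ is $w_i(c)$ if inequality $i$ occurs in the conjunction, and is an
upper bound on all values $u_i(a)+v_i(b)$ otherwise. Then $\exists c:\psi$ holds if and only if
$u(a)+v(b)\le z$ for one of these $O(n)$ vectors. For $Q_1=\forall$ this is Pareto Sum
Verification. For $Q_1=\exists$, choose $\gamma=n^{O(1)}$ at least as large as all values
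$\|u(a)+v(b)-z\|_\infty$. Then
\[
u(a)+v(b)\le z
\quad\Longleftrightarrow\quad
\big\|v(b)-\big((z-\gamma\mathbf 1)-u(a)\big)\big\|_\infty\le\gamma ,
\]
which is the Hausdorff problem with translations $-u(a)$ and points $v(b)$ and
$z-\gamma\mathbf 1$.

Suppose that $Q_2=\exists$. By Corollary~\ref{cor:qee} it suffices to solve $3$-SUM in
subquadratic time. Within $[\min A+\min B,\ \max A+\max B]$, the complement of $-C$ consists of
at most $n+1$ intervals. There is no solution if and only if for all $a\in A$ and $b\in B$ one
of these intervals contains $a+b$. This is a $\forall\forall\exists$ sentence, which the first
case covers.
\end{proof}

\section{Application: Unconditional algorithms}\label{sec:app}

Alman and Vassilevska Williams~\cite{AV26} solve $3$-SUM on integers of absolute value
$n^{O(1)}$ in deterministic time $O(n^{1.9992})$. We use their theorem only in the first item
below.

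\begin{corollary}
Every problem in $\FOPZ^k$ of inequality dimension at most $3$ can be solved
deterministically
\begin{enumerate}
\item in time $\tOh(n^{1.9996})$ if $k=3$, and
\item in time $\tOh(n^{k-2})$ if $k\ge4$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item is Theorem~\ref{thm:main} with $\epsilon=0.0008$. For the second, negation and
Lemma~\ref{lem:flip} let us assume that the prefix ends in $\exists\exists$ and that
$|A_k|=\tOh(n)$. For each conjunction $\bigwedge_i\big(\sum_jf_{ij}(a_j)\ge0\big)$ of the
disjunctive normal form, store the $\tOh(n^2)$ points
$\big(f_{i,k-1}(a_{k-1})+f_{ik}(a_k)\big)_i$ in a range tree. For each of the at most $n^{k-2}$
values of the other variables, one query per conjunction decides the last two quantifiers.
\end{proof}

\section{Future Work}

Gokaj and K\"unnemann ask whether the bound of three inequalities can be raised.
Lemma~\ref{lem:cover} does not extend to four dimensions. There, $2N$ orthants can leave
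uncovered the product of two planar staircase regions. This set has $\Omega(N^2)$ minimal
points, and a box inside it contains at most one of them. So the following question needs
another idea.
\begin{center}
\emph{Can every three-quantifier sentence of inequality dimension $4$\\
be decided in truly subquadratic time?}
\end{center}

The only polynomial loss in our reduction occurs in Lemma~\ref{lem:allints}. Now that the
exponent of $3$-SUM is known to be below $2$, it is natural to ask whether this loss can be
avoided.

\end{document}
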